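# D6 branes wrapped on toric orbifolds and non-toric Sasaki-Einstein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the conical solutions of 8d $SU(2)$-gauged supergravity that describe D6 branes wrapped on a compact toric four-orbifold and uplift to a Calabi-Yau cone with smooth base. They are labelled by lattice polygons and form two classes. The first is abelian and realizes the twist on Fano orbifolds with any number of fixed points. The second is non-abelian. Its uplifts include infinite families of simply connected Sasaki-Einstein seven-manifolds that are neither toric nor 3-Sasakian.

## 1 Introduction

Wrapped D6 branes lift to pure geometry in eleven dimensions, so they are closely tied to metrics of special holonomy. Starting from 8d gauged supergravity [1], one recovers the conifold from branes on $S^2$ [2], Calabi-Yau four-folds from Kähler-Einstein four-cycles [3], and a $Spin(7)$ metric from $S^4$ with a non-abelian gauge field [4].

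Branes can also wrap orbifolds. The first examples were spindles [5], where supersymmetry is preserved by a twist or an anti-twist [6], and four-dimensional toric orbifolds followed [7]. Ferrero [8] found solutions for D6 branes on a spindle and showed that they uplift to the cones over the $Y^{p,q}$ manifolds of [9]. He asked whether D6 branes can wrap spindles fibred over spindles, or quadrilaterals, and whether this leads to new Sasaki-Einstein metrics. Recently Cheung and Leung [10] obtained solutions on successively fibred spindles. Their construction is local and abelian, and its uplifts belong locally to known families.

Here we solve the global problem for toric four-orbifolds $M$, keeping the full $SU(2)$ gauge field and all the scalars that come from the 11d metric. Call an edge of a lattice polygon *primitive* if it has no lattice point in its interior. Under the assumptions of Section 2.1, we prove that **every solution arises from one of the following two sets of data, and each set determines a solution whose uplift is unique up to isometry.**

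- **Class A.** A convex lattice polygon $\Delta$ with primitive edges, and an interior point $o\in\frac12\mathbb Z^2$. The solution is abelian and realizes the twist, and $M$ is Fano.
- **Class B.** A convex lattice polygon $\Delta$, and an integral affine function $y\ge0$ on it that vanishes exactly along one edge. The other edges are primitive. The height $h=\max_\Delta y$ must be either $h=2$, with no further condition, or $h=3$, subject to the explicit inequality (3.5). The solution is non-abelian.

Class B contains infinitely many simply connected Sasaki-Einstein seven-manifolds for each of $b_2=1,2,3$ that are not toric and whose cones have holonomy exactly $SU(4)$. To our knowledge these are new, apart from finitely many regular cases such as those coming from the Kähler-Einstein threefolds of [11].

We prove that the metrics exist and compute their volumes, but we do not obtain them in closed form. The analytic input is the theorem of Collins and Székelyhidi [12]. The cones that appear are spherical varieties, and the criterion of Section 3.1 is an instance of the barycentre criterion of Delcroix [13] and Nghiem [14]. Existence in class A also follows from [15], and hypersurfaces of the form (2.9) are known as Cox rings of spherical varieties [16]. Our contribution is to show that these cones exhaust the D6 problem, to decide which are regular, and to solve the stability condition in terms of $h$.

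In Section 2 we determine the possible cones. In Section 3 we find which of them carry a Calabi-Yau metric. Section 4 studies the non-toric examples, and Section 5 contains some open questions.

## 2 D6 branes wrapped on a toric orbifold

### 2.1 8d gauged supergravity and its uplift

We keep the fields of [1] that descend from the 11d metric. These are the 8d metric, a dilaton $\varphi$, a unimodular symmetric matrix $\mathcal M_{ij}$ and gauge fields $A^i$. With $\sigma^i$ the left-invariant forms on $SU(2)$, the uplift is

$$ds^2_{11}=e^{-\varphi/3}ds_8^2+g^{-2}e^{2\varphi/3}\mathcal M_{ij}(\sigma^i+gA^i)(\sigma^j+gA^j).\tag{2.1}$$

This is the general metric with a locally free isometric $SU(2)$ action. The 8d field equations are equivalent to its Ricci-flatness, and 8d Killing spinors are its $SU(2)$-invariant parallel spinors. The truncation used in [8] has $A^1=A^2=0$ and $\mathcal M=\mathrm{diag}(e^{-2\phi},e^{-2\phi},e^{4\phi})$.

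Let $M$ have dimension $2n$, with $n=1$ or $2$. We take the same radial dependence as [8]:

$$ds_8^2=r(\det\gamma)^{1/6}\big[ds^2(\mathbb R^{1,6-2n})+dr^2+r^2ds^2(M)\big],\quad e^\varphi=r^3\sqrt{\det\gamma},\quad \mathcal M=\frac{\gamma}{(\det\gamma)^{1/3}}.\tag{2.2}$$

Here $ds^2(M)$, $\gamma_{ij}$ and $A^i$ are arbitrary fields on $M$. The uplift is the product of $\mathbb R^{1,6-2n}$ with the cone over

$$ds^2(Y)=ds^2(M)+g^{-2}\gamma_{ij}(\sigma^i+gA^i)(\sigma^j+gA^j).\tag{2.3}$$

We make three assumptions.

1. *Regularity.* $Y$ is a compact connected manifold, $SU(2)$ acts on it with finite stabilizers, and $M=Y/SU(2)$.
2. *Supersymmetry.* The cone is Calabi-Yau, with $SU(2)$-invariant complex structure $J$ and holomorphic volume form $\Omega$.
3. *Toric symmetry.* A torus $T$ acts on $Y$, commutes with $SU(2)$, preserves the metric and $J$, and has $n$-dimensional generic orbits on $M$.

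Conversely, any Sasaki-Einstein manifold with these properties gives a supersymmetric 8d solution through (2.3) and (2.2).

We enlarge $T$ so that it contains the flow of the Reeb vector $\xi$, and we take it to act effectively. The cone together with its apex is a normal affine variety $X$ of dimension $n+2$ [17]. The group $K=SU(2)\times T$ complexifies to an algebraic action of $G=SL_2\times T_{\mathbb C}$ on $X$.

### 2.2 The generic orbit

We first show that $G$ has an open orbit, by an argument familiar from [18]. Let $V$ be the tangent space to the $K$-orbit of a generic point $x$, so that $\dim V\ge n+3$. The moment map at $x$ is fixed by $T$ and by a Cartan subgroup of $SU(2)$. Their generators span at least $n+1$ directions in $V\cap V^\omega$, where $V^\omega$ is the symplectic complement. Since $\dim V^\omega\le n+1$, we get $V^\omega\subset V$. Hence $V^\perp\subset JV$, and the orbit $G\cdot x=G/H$ is open.

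The group $H\cap T_{\mathbb C}$ acts trivially on this orbit, so it is trivial. Now consider $H_1=H\cap SL_2$. The $SL_2$-orbit of $x$ has real dimension at least three, so $\dim_{\mathbb C} H_1\le1$. The identity component of $H_1$ cannot be a torus, because some point of the orbit would then be fixed by a circle in $SU(2)$. Two cases remain. We write $T_1\subset SL_2$ for the diagonal torus.

**Case A.** The identity component of $H_1$ is the unipotent group $U$. Since $H$ normalizes $U$, we have $H=U\rtimes H'$ with $H'\subset T_1\times T_{\mathbb C}$.

**Case B.** $H_1$ is finite. Then the identity component $H^0$ maps to $T_{\mathbb C}$ with finite kernel, so it is a torus. It embeds in $SL_2$ and has dimension $\dim T+1-n\ge1$. Therefore $\dim T=n$ and, after conjugation,

$$H^0=\{(t,\chi(t)^{-1}):t\in T_1\}$$

for a non-trivial homomorphism $\chi:T_1\to T_{\mathbb C}$. Conjugation acts trivially on $T_{\mathbb C}$, so no element of $H$ can invert $t$. Thus $H$ projects injectively into $T_1$, and $H=H^0$.

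### 2.3 From the cone to a polygon

Let $u,v$ be the two columns of an element of $SL_2$, and let $e^\lambda$ be the characters of $T_{\mathbb C}$. By the Peter-Weyl theorem, $\mathbb C[G/H]=\bigoplus_m V_m$ is a sum of distinct irreducible $G$-modules. Their highest weight vectors are

$$\begin{aligned}\text{A}:&\quad F_m=u_1^k\,e^\lambda,&& k\ge0,\quad F_m\ \text{invariant under } H',\\ \text{B}:&\quad F_m=u_1^av_1^b\,e^\lambda,&& a,b\ge0,\quad a-b=\langle\chi,\lambda\rangle .\end{aligned}\tag{2.4}$$

Setting $k=a+b$ in case B, we have $\dim V_m=k+1$ in both cases. If we drop the inequalities, the exponents $m$ form a lattice $\Lambda$ of rank $n+1$.

The order of $F_m$ along a divisor is linear in $m$, so it defines a vector in the dual lattice $N$. The divisors $u_1=0$ and $v_1=0$ give

$$\text{A}:\ \langle\nu_0,m\rangle=k,\qquad\qquad \text{B}:\ \langle\nu_+,m\rangle=a,\quad\langle\nu_-,m\rangle=b .$$

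The divisors $D_i$ in the complement of the open orbit give further vectors $\nu_i$. Let $\mathcal C$ be the cone spanned by all these vectors. Since $X$ is normal,

$$\mathbb C[X]=\bigoplus_{m\in\Lambda\cap\mathcal C^\vee}V_m .\tag{2.5}$$

Next we impose the Calabi-Yau condition. For a basis $m_0,\dots,m_n$ of $\Lambda$, consider

$$\Omega_0=d(u_2/u_1)\wedge d\log F_{m_0}\wedge\dots\wedge d\log F_{m_n}.$$

By Brion's formula for the canonical divisor [19], this form has no zeros and has a simple pole along each $D_i$. Its remaining poles are a double pole along $u_1=0$ in case A, and simple poles along $u_1=0$ and $v_1=0$ in case B.

Both $\Omega$ and $\Omega_0$ are eigenvectors of the Borel subgroup, so $\Omega$ is a constant multiple of $F_\kappa\Omega_0$ for some $\kappa\in\Lambda$. As $\Omega$ has no zeros or poles, $\langle\nu_0,\kappa\rangle=2$ and $\langle\nu_\pm,\kappa\rangle=\langle\nu_i,\kappa\rangle=1$. We can therefore choose a basis of $N$ in which

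$$\nu_i=(1,p_i),\qquad \nu_\pm=(1,p_\pm),\qquad \nu_0=2(1,o),\tag{2.6}$$

with $p_i,p_\pm\in\mathbb Z^n$ and $o\in\frac12\mathbb Z^n$. In case B we define $o=\frac12(p_++p_-)$.

Let $\Delta$ be the convex hull of these points. Elements $m\in\Lambda$ are now integral affine functions on $\mathbb R^n$, and $\mathcal C^\vee$ consists of the affine functions that are non-negative on $\Delta$. In both cases $k=2m(o)$.

The Reeb vector has positive weight on every non-constant $V_m$, and it gives $\Omega$ charge $n+2$. Hence

$$\xi=(n+2)(1,q),\qquad q\in\mathrm{Int}\,\Delta .\tag{2.7}$$

In case A the point $o$ must also be interior. Otherwise $k$ would vanish on a non-zero face of $\mathcal C^\vee$, and that face would define a subcone of $X$ fixed by $SL_2$.

In case B, let $\alpha\in\Lambda$ be the weight of $u_1v_1$. The module $V_\alpha$ is spanned by $u_1v_1$, $u_2v_2$ and $u_1v_2+u_2v_1$, which satisfy

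$$(u_1v_2+u_2v_1)^2-4(u_1v_1)(u_2v_2)=1 .$$

A $G$-invariant valuation $\nu$ that is positive on $u_1v_1$ would be positive on all three functions, contradicting this identity. So $\langle\nu,\alpha\rangle\le0$, and this applies to each $\nu_i$. Also $V_\alpha$ is neutral under $T$, so $\langle\xi,\alpha\rangle=0$. The affine function $y=\kappa-\alpha$ therefore obeys

$$y(p_\pm)=0,\qquad y_i:=y(p_i)\ge1,\qquad y(q)=1.\tag{2.8}$$

Since $\chi\ne0$, the points $p_\pm$ are distinct. They bound an edge of $\Delta$, which we call the *marked edge*. Since $q$ is interior, $h=\max_\Delta y\ge2$.

### 2.4 Global analysis

The ring (2.5) depends only on $\mathcal C$. From now on $p_1,\dots,p_s$ denote the vertices of $\Delta$ other than $p_\pm$. We now build a cone from each set of data and determine when it is regular.

Introduce doublets $u,v\in\mathbb C^2$ and singlets $z_1,\dots,z_s$. Writing $u\wedge v=u_1v_2-u_2v_1$, define

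$$\text{A}:\ Z=\{(u,z)\}=\mathbb C^{2+s},\qquad\qquad \text{B}:\ Z=\Big\{u\wedge v=\prod_i z_i^{\,y_i-1}\Big\}\subset\mathbb C^{4+s}.\tag{2.9}$$

Associate $u$ with $\nu_0$ or $\nu_+$, $v$ with $\nu_-$, and $z_i$ with $\nu_i$. Let $\Gamma$ be the group of rescalings $(t_a)$ of these variables such that $\prod_at_a^{\langle\nu_a,m\rangle}=1$ for all $m\in\Lambda$. The choice $m=\alpha$ shows that $\Gamma$ preserves the hypersurface. We claim that

$$X=Z/\!\!/\Gamma .\tag{2.10}$$

In case B, $\mathbb C[Z]$ is the sum of the $SL_2$-modules generated by the monomials $u_1^av_1^b\prod z_i^{c_i}$. Such a module is $\Gamma$-invariant exactly when $(a,b,c_i)=(m(p_+),m(p_-),m(p_i))$ for some $m\in\Lambda\cap\mathcal C^\vee$. Dividing $u$ by $\prod z_i^{y_i-1}$ turns $(u,v)$ into an element of $SL_2$ and identifies the invariant ring with (2.5). Case A is the same argument without $v$.

**Smoothness.** For a point of $Z$, let $I$ be the set of labels whose variables vanish. The point maps to the apex unless $I$ is empty or is the vertex set of a proper face of $\Delta$. Let $Z^\circ$ be the set of points that do not map to the apex.

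On $Z^\circ$ the stabilizer in $\Gamma$ is trivial unless $I$ is an edge. For an edge of lattice length $L$ it is $\mathbb Z_L$, acting with opposite weights on the two sets of variables. In particular the fibres of $Z^\circ\to X\setminus\{0\}$ are single orbits.

In case B the marked edge never occurs, because $u=v=0$ forces some $z_i$ to vanish. So $(u,v)\neq0$ on $Z^\circ$, and $Z^\circ$ is smooth. Every other edge with $L>1$ does occur. This is clear for an edge $\{i,j\}$. An edge $\{\pm,i\}$ with $L>1$ has $y_i\ge L\ge2$, so the equation in (2.9) holds on it. Solving that equation for one component of a doublet exhibits a transverse $\mathbb C^2/\mathbb Z_L$ singularity, and the same singularity appears in case A. Hence **$Y$ is smooth exactly when all unmarked edges are primitive**, which we assume from now on.

**The volume form.** The standard volume form of $Z$ in case A, and its residue form in case B, have weight $\langle\nu_a,\kappa\rangle$ under each rescaling. They are therefore $\Gamma$-invariant, and they descend to a nowhere vanishing form $\Omega$ of weight $\kappa$ on $X\setminus\{0\}$.

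**Finite stabilizers.** Suppose a Cartan generator of $SU(2)$, with eigenvalues $\pm1$ on doublets, fixes a point of $X\setminus\{0\}$. On a lift of this point to $Z^\circ$ it acts as an element $(c_a)$ of the Lie algebra of $\Gamma$, so that $\sum c_a\nu_a=0$. Here $c_i=0$ whenever $z_i\ne0$, and $c_a=\pm1$ for each non-zero doublet.

In case A this relation places $o$ on the affine span of a proper face, which is impossible.

In case B, any three vertices give independent vectors. So the relation requires $u,v\ne0$ and $I=\{i,j\}$ an edge. There are two possibilities.

- If $c_+=c_-$, then $o$ lies on the line through this edge, which is impossible.
- If $c_+=-c_-$, then $u\wedge v\ne0$, so $y_i=y_j=1$. The line $y=1$ then supports $\Delta$, contradicting $h\ge2$.

Thus $SU(2)$ acts with finite stabilizers. The rescalings that preserve $Z$ provide the torus $T$, and only the existence of the metric remains to be settled.

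### 2.5 Warm up: the spindle

For $n=1$ the function $y$ would vanish at two points of a line, and hence everywhere. This contradicts (2.8), so case B does not occur.

In case A, let $o$ divide the interval $\Delta$ in the ratio $n_1:n_2$. The identity component of $\Gamma$ acts on $(u_1,u_2,z_1,z_2)$ with charges proportional to

$$(n_1+n_2,\;n_1+n_2,\;-2n_2,\;-2n_1).$$

These are the charges of the cone over $Y^{p,q}$ [20], or of the conifold if $n_1=n_2$. Up to finite quotients we recover the cones of [2, 8], in agreement with Conti's classification [21]. Non-abelian fields give nothing new on a spindle. We now set $n=2$, where they do.

## 3 Sasaki-Einstein metrics from polygons

### 3.1 Volume minimization and stability

We use the theorem of [12] in its equivariant form (see also [14]). Let $X$ be a normal affine cone that is smooth away from its apex and has a nowhere vanishing holomorphic volume form $\Omega$ there. Let a compact connected group $K$ act on $X$. Let $\xi$ be a central generator of $K$ that has positive weights and gives $\Omega$ charge $\dim X$.

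> $X$ has a $K$-invariant Calabi-Yau cone metric with Reeb vector $\xi$ if and only if every $K$-equivariant degeneration with normal central fibre has non-negative Futaki invariant, with equality only when the central fibre is isomorphic to $X$.

The metric is unique up to automorphisms [22]. The Futaki invariant is a positive multiple of the derivative of the volume of the central fibre, as $\xi$ moves in the direction of the valuation defining the degeneration with the charge of $\Omega$ held fixed [12, 23].

The volume is obtained by counting holomorphic functions [24]. From (2.5),

$$\frac{\mathrm{Vol}(Y)}{\mathrm{Vol}(S^7)}=\lim_{\epsilon\to0}\epsilon^4\sum_m(k+1)\,e^{-4\epsilon\, m(q)}=\int_{\mathcal C^\vee}2m(o)\,e^{-4m(q)}\,d^3m .\tag{3.1}$$

Let $P=\{m\in\mathcal C^\vee:m(q)=1\}$ be the polar polygon, equipped with Lebesgue measure on the gradient of $m$. The radial integral gives

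$$\mathrm{Vol}(Y)=\frac{\pi^4}{64}W(q),\qquad W(q)=\int_Pm(o)\,d^2m .\tag{3.2}$$

To evaluate $W$, number all the vertices of $\Delta$ counterclockwise. Put $e_a=p_{a+1}-p_a$ and $E_a(p)=\det(e_a,p-p_a)$. The vertices of $P$ are the functions $E_a/E_a(q)$. Cutting $P$ into triangles with apex at the constant function $1$, we find

$$W(q)=\frac16\sum_a\frac{\det(e_{a-1},e_a)}{E_{a-1}(q)E_a(q)}\left[1+\frac{E_{a-1}(o)}{E_{a-1}(q)}+\frac{E_a(o)}{E_a(q)}\right].\tag{3.3}$$

By (3.1), $W$ is strictly convex. It diverges at every boundary point of $\Delta$ that is not on a marked edge.

We now list the degenerations. An equivariant degeneration filters $\mathbb C[X]$ by $G$-submodules. Since (2.5) has no multiplicities, the filtration assigns an integer $\nu(m)$ to each $V_m$. The central fibre is reduced and irreducible, so the product $F_mF_{m'}$ is non-zero in its coordinate ring. Hence $\nu$ is additive, and the filtration comes from a $G$-invariant valuation $\nu\in N$. The central fibre has the same weights and multiplicities as $X$, so its volume function is again $W$.

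### 3.2 Abelian solutions

In class A we have $V_mV_{m'}=V_{m+m'}$. Every $\nu$ is then generated by a symmetry of $X$, and the central fibre is $X$ itself. Stability reduces to $\nabla W(q)=0$. This equation has exactly one solution, so **the metric always exists**.

The Kähler potential $r^2$ is $SU(2)$-invariant, so it depends on $u$ only through $|u|^2$. It is therefore invariant under the phase rotation of $u$. This extra $U(1)$ acts trivially on $M$, and invariance under it forces the fields into the truncation of [8].

The orbifold $M$ is the toric orbifold with homogeneous coordinates $z_i$. Its fan vectors are $p_i-o$, in the lattice generated by $\mathbb Z^2$ and $o$. They are the vertices of a convex polygon, so $M$ is Fano. The $\Gamma$-charges of $u_1,u_2,z_i$ add up to zero, so $u$ takes values locally in $K_M^{1/2}\otimes\mathbb C^2$. The flux of $gA^3$ is therefore $c_1(M)$, up to an overall sign. This is the twist, and no anti-twist occurs.

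Conversely, taking $o=0$ gives a solution on every toric Fano orbifold whose fan polygon has primitive edges. Such polygons can have arbitrarily many vertices.

For example, a spindle $[m_1,m_2]$ fibred over a spindle $[n_1,n_2]$ has fan vectors $(n_1,r_1)$, $(0,m_1)$, $(-n_2,r_2)$, $(0,-m_2)$. These span a convex quadrilateral exactly when

$$-m_2<\frac{n_2r_1+n_1r_2}{n_1+n_2}<m_1 .\tag{3.4}$$

A solution then exists, with smooth uplift, whenever each $n_j$ is coprime to $r_j-m_1$ and to $r_j+m_2$.

### 3.3 Non-abelian solutions

In class B we showed that $\langle\nu,\alpha\rangle\le0$ for every invariant valuation. There are two possibilities.

If $\langle\nu,\alpha\rangle=0$, then $\nu$ is generated by $T$ and moves $q$ along the chord $y=1$. Stability fixes $q$ to be the unique minimum of $W$ on that chord.

If $\langle\nu,\alpha\rangle<0$, the central fibre is $\{u\wedge v=0\}/\!\!/\Gamma$. This variety is normal, and its volume form again has weight $\kappa$. It is singular along the curve $u=v=0$, so it is not isomorphic to $X$. Such a $\nu$ moves $q$ towards larger $y$.

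Hence **the metric exists if and only if, at the minimum $q$ of $W$ on the chord $y=1$,**

$$\tau:=\tfrac14\,\partial_y\log W(q)>0 .\tag{3.5}$$

The sign of $\tau$ is almost determined by $h$. To see this, let $\bar m$ be the barycentre of $P$ for the measure $m(o)\,d^2m$. Keeping $P$ fixed, (3.1) gives

$$W(q')=\int_Pm(o)\,m(q')^{-4}\,d^2m,$$

so $\nabla W(q)=-4W\,\nabla\bar m$. At the minimum on the chord, $\bar m$ is constant along the chord, and $\bar m(q)=1$. Therefore

$$\bar m=1+\tau(1-y).\tag{3.6}$$

**Height $h=2$.** Let $t=m(o)$, which ranges over an interval $[0,t_*]$ on $P$. The function $2-y$ belongs to $P$, so $t_*\ge2$. Let $L(t)$ be the length of the slice of $P$ at fixed $t$. Evaluating (3.6) at $o$ gives

$$1+\tau=\frac{\int_0^{t_*}t^2L\,dt}{\int_0^{t_*}t\,L\,dt}.$$

The function $L$ is concave and non-negative, so $\psi(t)=L(t)/(t_*-t)$ is non-decreasing. The only point of $P$ with $t=0$ is $m=y$. So $\psi(0)=0$, and $\psi$ is not constant. Pairing $t$ with $t_*-t$, we obtain

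$$\int_0^{t_*}\Big(t-\frac{t_*}2\Big)\,t\,L\,dt=\int_0^{t_*}\Big(t-\frac{t_*}2\Big)\,t\,(t_*-t)\,\psi\,dt>0 .$$

Thus $1+\tau>t_*/2\ge1$. **For $h=2$ the metric always exists.**

**Height $h\ge4$.** The measure $m(o)\,d^2m$ is the projection of Lebesgue measure on the three-dimensional convex body $\{(m,w):m\in P,\ 0\le w\le m(o)\}$. By Minkowski's inequality for centroids, a non-negative affine function on such a body has mean at least a quarter of its maximum.

Apply this to $m\mapsto m(p_*)$, where $p_*$ is a vertex of height $h$. This function takes the value $h$ at $m=y$, and by (3.6) its mean is $1-\tau(h-1)$. Hence

$$\tau\le\frac{4-h}{4(h-1)} .\tag{3.7}$$

**For $h\ge4$ the metric never exists.** For a unimodular triangle, $X$ is the hypersurface $u\wedge v=z^{h-1}$, and this agrees with the Lichnerowicz obstruction of [25].

For $h=3$ one evaluates (3.5) using the rational function (3.3). Both outcomes occur, as we show below. This completes the proof of the classification stated in the Introduction.

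## 4 Non-toric Sasaki-Einstein manifolds

### 4.1 Topology and holonomy

Consider a class B polygon with $d=s+2$ vertices. The ring $\mathbb C[Z]$ is factorial, because $u_1$ is prime and inverting it gives a localized polynomial ring. Its only units are constants. The group $\Gamma$ acts freely on $Z^\circ$, and the complement of $Z^\circ$ contains no divisor. Hence $\mathbb C[Z]$ is the Cox ring of $X$, and $\mathrm{Cl}(X)=\mathbb Z^d/\Lambda$ [26].

Spherical varieties have rational singularities, so $H^2(Y,\mathbb Z)\cong\mathrm{Cl}(X)$ [27]. The group $\pi_1(Y)$ is a quotient of $\pi_1(G/H)$, which is abelian because $H$ is connected. It is therefore isomorphic to the torsion of $H^2(Y,\mathbb Z)$, and

$$b_2(Y)=d-3,\qquad \pi_1(Y)\cong N/\langle\nu_\pm,\nu_1,\dots,\nu_s\rangle .\tag{4.1}$$

There are at most two vertices at each height, so $h\le3$ gives $b_2(Y)\le5$.

The Cox ring of a toric variety is a polynomial ring, whereas $Z$ is singular at the origin when $\sum_i(y_i-1)\ge2$. **In that case $Y$ is not toric.**

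Suppose that $Y$ is simply connected and is not the round sphere. Its cone is then irreducible [28], so the holonomy is $SU(4)$ or $Sp(2)$. In the second case the parallel $(2,0)$-form is unique up to scale. It is then an eigenvector of $T$ with half the charge of $\Omega$, which by (2.4) implies $y/2\in\Lambda$. **So if some $y_i$ is odd, the holonomy is $SU(4)$ and $Y$ is not 3-Sasakian.**

### 4.2 Examples

We use coordinates $(x_1,x_2)$ and place the marked edge on $x_2=0$. By (4.1), all the examples below are simply connected.

**Triangles.** Take the vertices $(0,0),(1,0),(0,1)$ and $y=hx_2$. For $h=2$ the cone is $\mathbb C^4$, and (3.3) gives $\mathrm{Vol}=\pi^4/3$. For $h=3$ we find $\tau=1/8$. The cone is the quadric $u\wedge v=z^2$ over $V_{5,2}$, and we recover its known volume $27\pi^4/128$ [29].

**Trapezoids.** Take the vertices $(0,0),(\ell,0),(1,1),(0,1)$ and $y=hx_2$. The cone is

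$$X=\{u\wedge v=(z_1z_2)^{h-1}\}/\!\!/\mathbb C^*,$$

with charges $(1,-1,\ell,-\ell)$ for $(u,v,z_1,z_2)$. An affine reflection exchanges $p_+$ and $p_-$, so $q$ lies on its axis. At the point of the axis with $x_2=t$,

$$W=\frac{2}{3t(1-t)c}\Big(\frac1{1-t}+\frac\ell c\Big),\qquad c=\ell-(\ell-1)t .\tag{4.2}$$

For $h=2$ we set $t=\frac12$ and obtain $\mathrm{Vol}=\pi^4(2\ell+1)/[6(\ell+1)^2]$. These cones are the hyperkähler quotients of $\mathbb H^3$ with weights $(1,1,\ell)$ [30], and the volume agrees with the known result [29].

For $h=3$ we set $t=\frac13$ and obtain

$$\tau=\frac{4\ell^2-6\ell-1}{4(2\ell+1)(4\ell+1)},\qquad \mathrm{Vol}(Y)=\frac{27\pi^4(4\ell+1)}{128(2\ell+1)^2}.\tag{4.3}$$

There is no metric for $\ell=1$, and there is one for every $\ell\ge2$. These manifolds have $b_2=1$ and distinct volumes.

**Pentagons.** Take $(0,0),(\ell,0),(b,1),(2,2),(1,2)$ with $y=x_2$, $\ell\ge1$ and $2b>\ell+2$. Then $h=2$, so the metric exists, and $b_2=2$. Let $b\to\infty$ at fixed $\ell$. At the midpoint of the chord, $P$ has area $O(1/b)$ while $m(o)$ stays bounded. The volume therefore tends to zero, and infinitely many of these manifolds are distinct.

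**Hexagons.** Take $(0,0),(\ell,0),(b,1),(1,2),(0,2),(-a,1)$ with $y=x_2$, $\ell,a\ge1$ and $2b>\ell+1$. Again $h=2$, and we get a three-parameter family with $b_2=3$. For $\ell=1$ and $b=a+1$, symmetry gives $q=(\frac12,1)$ and

$$\mathrm{Vol}(Y)=\frac{\pi^4(4a+1)}{16(2a+1)^2}.\tag{4.4}$$

The trapezoids with $h=3$, the pentagons and the hexagons all have $\sum_i(y_i-1)\ge2$ and a vertex of odd height. By Section 4.1, they are neither toric nor 3-Sasakian.

### 4.3 Back to 8d supergravity

Writing any of these metrics in the form (2.3) gives an 8d solution (2.2) on $M=Y/SU(2)$. The Gysin sequence gives $b_2(M)=d-3$.

The circles of $T$ with two-dimensional fixed loci in $M$ can be seen directly in (2.9). Rotate $z_i$ by $e^{i\theta}$ and both doublets by $e^{i(y_i-1)\theta/2}$. On the locus $z_i=0$ this is either trivial or undone by $SU(2)$, because $u$ and $v$ are parallel there when $y_i\ge2$. The opposite rotation of $u$ and $v$ is undone by $SU(2)$ on the locus $u^\dagger v=0$.

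These circles point in the directions $p_i-o$ and $p_+-o$. This is the same rule as in class A, with $o$ now on the boundary of $\Delta$, so the vectors make only half a turn. For triangles $b_2(M)=0$, and the wrapped orbifold admits no Kähler metric at all.

Finally, these solutions are non-abelian. Suppose a $U(1)$ in the gauge group preserved the metric and $J$. The stabilizer of a point in $SU(2)\times U(1)$ would rotate only the plane dual to $\sigma^1,\sigma^2$, so that plane would be $J$-invariant. The $SL_2$-orbits would then have complex dimension two, whereas in class B they generically have dimension three. When the holonomy is $SU(4)$, any isometric circle action preserves $J$. These solutions therefore cannot be brought into the truncation of [8].

## 5 Discussion

We have classified the conical solutions for D6 branes on toric four-orbifolds whose uplift is a Calabi-Yau cone with smooth base. Both questions raised in [8] have a positive answer. Fibred spindles and quadrilaterals can be wrapped when they are Fano, and the eight-dimensional viewpoint does lead to new Sasaki-Einstein manifolds. The non-toric ones require the non-abelian fields, which play no role on a spindle.

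Our assumptions leave out four-form flux, cones of holonomy $Spin(7)$ and orbifold singularities in $Y$. It would be interesting to relax each of them, and to study the resolutions of the class B cones. It would also be interesting to find the metrics with volumes (4.3) and (4.4) in closed form, and to identify the field theories dual to the associated $\mathrm{AdS}_4\times Y$ backgrounds.
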